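\documentclass[10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\usepackage[top=1.25in,bottom=1.25in,left=1in,right=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\defterm}[1]{\textbf{\boldmath#1\unboldmath}}
\newcommand{\reach}{\unrhd_R}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\des}{des}

\begin{document}
\title{The Reachability Distance for Interval Parking Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A05, 06A07, 60C05, 68Q17}
\keywords{Interval parking function, bubble-sorting order, middle order, longest chain, NP-completeness}

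\begin{abstract}
Interval parking functions give rise to a relation on $\Sym_n$ called reachability. Colaric, DeMuse, Martin and Yin proved that its transitive closure is the bubble-sorting order. We determine how many reachability steps this closure requires. Every comparable pair can be joined in $n-1$ steps, and exactly one pair needs that many. A uniformly random comparable pair needs $(c+o(1))n^{1/3}$ steps, where the constant $c$ lies between $2$ and $3$ and comes from a longest-chain problem for random segments in the plane. Finally, it is NP-complete to decide whether two steps suffice for a given pair.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that cars $1,\dots,n$ arrive in that order at a one-way street with $n$ spots, and that car $i$ takes the first free spot in an interval $[a(i),b(i)]$. The pair $(a,b)$ is an \defterm{interval parking function} if every car finds a spot. Two permutations are attached to it. In the first, $x(i)$ is the spot taken by car $i$. In the second, $y(i)$ is the spot taken by car $i$ when the cars arrive in the opposite order, drive in the opposite direction, and take the first free spot from $b(i)$ onward. A pair $(x,y)$ that arises in this way is \defterm{reachable}, written $x\reach y$.

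This relation was introduced by Colaric, DeMuse, Martin and Yin~\cite{CDMY}. It fails to be transitive, and their main theorem \cite[Thm.~7.2]{CDMY} identifies its transitive closure, \defterm{pseudoreachability}, with the bubble-sorting order $\geq_S$, one of the sorting orders of Armstrong~\cite{Armstrong}. Up to conventions, this is also the middle order of Bouvel, Ferrari and Tenner~\cite{BFT}, recently generalized by Schwob~\cite{Schwob}. Later work on interval parking functions has treated streets with more spots than cars, and intervals of bounded length \cite{Yin,AF,Celano}.

Here we study the \defterm{reachability distance}
\[
d(x,y)=\min\{k:\ x=z_k\reach z_{k-1}\reach\cdots\reach z_0=y\},
\]
which is $\infty$ if there is no such sequence. The theorem of \cite{CDMY} says that $d(x,y)$ is finite exactly when $x\geq_Sy$. Its proof adds one inversion at a time, and so uses up to $\binom n2$ steps, and $n(n-1)/6$ steps on average. We know of no later work on the number of steps. We give the sharp answer both in the worst case and in the typical case. Theorem~\ref{thm:worst} states that
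\[
x\geq_Sy\quad\iff\quad d(x,y)\leq n-1,
\]
and that exactly one pair has distance $n-1$. Our main result, Theorem~\ref{thm:typical}, states that for a uniformly random pair $x\geq_Sy$,
\[
\frac{d(x,y)}{n^{1/3}}\longrightarrow c
\]
in probability and in mean, for a constant $c$ with $2<c<3$. Thus, for any fixed $\eps>0$, chains of $(c+\eps)n^{1/3}$ steps produce almost all relations of the bubble-sorting order, while chains of $(c-\eps)n^{1/3}$ steps produce almost none.

The argument is organized as follows. In \S\ref{sec:codes} we describe a reachability step in terms of inversion codes, and show that only a limited number of later cars can cross a given car. In \S\ref{sec:sweeps} we bound $d(x,y)$ from above and below by the lengths of two kinds of chains of cars. These bounds settle the worst case in \S\ref{sec:worst}. For a random pair, both kinds of chains are approximated by the same partial order on segments in the plane. We study that order in \S\ref{sec:segments} and prove the main result in \S\ref{sec:typical}. The probabilistic tools are those developed for longest increasing subsequences by Hammersley~\cite{Hammersley}, Kingman~\cite{Kingman}, and Deuschel and Zeitouni~\cite{DZ}.

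One might hope for an efficiently computable formula for $d(x,y)$ valid for every pair. Section~\ref{sec:hard} shows that there is none unless $\mathrm P=\mathrm{NP}$: already the condition $d(x,y)\leq2$ is NP-complete (Theorem~\ref{thm:hard}). We do not obtain a closed form for~$c$.

\section{Preliminaries}\label{sec:prelim}

We follow the notation of \cite{CDMY}. In particular, $[a,b]$ is an interval of integers, $[n]=[1,n]$, $\leq_C$ is componentwise order, and $w_0=(n,\dots,1)$. We regard $z\in\Sym_n$ as an arrangement with car $t$ in spot $z(t)$, the spots being numbered from left to right. Car $i$ is \defterm{earlier} than car $t$ if $i<t$.

The \defterm{deadline} $b_z(i)$ is the largest $b\leq n$ such that every spot in $[z(i),b]$ is occupied in $z$ by a car $\geq i$. The Reachability Criterion \cite[Thm.~5.2]{CDMY} states that $x\reach y$ if and only if $[y(i),x(i)]\subseteq\{y(i),y(i+1),\dots,y(n)\}$ for all $i$. Equivalently,
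\begin{equation}\label{RC}
x\reach y\quad\iff\quad x(i)\leq b_y(i)\quad\forall i\in[n].\tag{\textbf{RC}}
\end{equation}
This is the only fact about parking functions that we use. Spot $b_z(i)+1$, if it exists, holds a car earlier than~$i$. Consequently,
\begin{equation}\label{nest}
t\geq i\ \text{ and }\ z(t)\leq b_z(i)\quad\implies\quad b_z(t)\leq b_z(i).
\end{equation}

The \defterm{code} of $z$ is the sequence $\mu(z)$ given by $\mu_t(z)=\#\{i<t:\ z(i)<z(t)\}$. The map $\mu$ is a bijection from $\Sym_n$ to $\prod_{t=1}^n[0,t-1]$, and the \defterm{bubble-sorting order} is
\[
x\geq_Sy\quad\iff\quad\mu(x)\leq_C\mu(y).
\]
(The coordinates used in \cite[\S7]{CDMY} are $\lambda_{t-1}=t-1-\mu_t$.)

A \defterm{path} is a function $u$ on $[0,n]$ with $u(0)=0$ that at each time $t\in[n]$ either \defterm{rises}, $u(t)=u(t-1)+1$, or \defterm{stays}, $u(t)=u(t-1)$. For $m\in[0,n]$, the \defterm{cut of $z$ at $m$} is the path $u(t)=\#\{j\leq t:\ z(j)\leq m\}$. It satisfies
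\begin{equation}\label{cut}
\mu_t(z)\leq u(t-1)\ \text{ if $u$ rises at $t$},\qquad \mu_t(z)\geq u(t-1)\ \text{ if $u$ stays at $t$}.
\end{equation}
The cuts of $z$ at $z(i)$ and at $b_z(i)$ both take the value $\mu_i(z)+1$ at time $i$.

\section{Reachability in terms of codes}\label{sec:codes}

Given $x,y\in\Sym_n$, let $P_i$ be the cut of $x$ at $x(i)$, and let $B_i$ be the cut of $y$ at $b_y(i)$. For $t>i$ we have
\begin{equation}\label{PB}
P_i\text{ rises at }t\iff\mu_t(x)<P_i(t-1),\qquad B_i\text{ rises at }t\iff\mu_t(y)\leq B_i(t-1).
\end{equation}
This follows from \eqref{cut} and two observations. If $x(t)<x(i)$, then car $i$ is counted by $P_i(t-1)$ but not by $\mu_t(x)$. If $y(t)>b_y(i)$, then the car in spot $b_y(i)+1$ of $y$ is counted by $\mu_t(y)$ but not by $B_i(t-1)$.

\begin{lemma}\label{lem:pinch}
If $x\geq_Sy$ and $(x,y)$ is not reachable, then there are $i<t$ such that
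\[
\mu_t(x)<P_i(t-1)=B_i(t-1)<\mu_t(y).
\]
\end{lemma}

\begin{proof}
By \eqref{RC}, some $i$ has $P_i(n)=x(i)>b_y(i)=B_i(n)$. On the other hand, $P_i(i)=\mu_i(x)+1\leq\mu_i(y)+1=B_i(i)$. Let $t>i$ be the first time at which $P_i(t)>B_i(t)$. Then the two paths agree at $t-1$, and $P_i$ rises at $t$ while $B_i$ stays. Now apply \eqref{PB}.
\end{proof}

In a step $x\reach y$, we say that car $t$ \defterm{crosses} car $i$ if $t>i$ and $x(t)\leq b_y(i)<y(t)$.

\begin{lemma}[\textbf{Crossing Lemma}]\label{lem:cross}
If $x\reach y$, then at most $\mu_i(y)-\mu_i(x)$ cars cross car $i$. In particular, $x\geq_Sy$.
\end{lemma}

\begin{proof}
Consider the spots $[1,b_y(i)]$. In $y$ they hold exactly $\mu_i(y)+1$ cars from $[i]$. In $x$ they hold at least $\mu_i(x)+1$ such cars, because $x(i)\leq b_y(i)$. Hence the number of cars later than $i$ in these spots grows by at most $\mu_i(y)-\mu_i(x)$ from $y$ to $x$. By \eqref{nest} and \eqref{RC}, no such car leaves these spots, and the ones that enter are those that cross $i$.
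\end{proof}

\section{Bounding the distance via chains of cars}\label{sec:sweeps}

Throughout this section, fix $x\geq_Sy$ and write $p=\mu(x)$ and $q=\mu(y)$. Let $r$ be any integer sequence with $p\leq_Cr\leq_Cq$.

\begin{definition}
An \defterm{$r$-path} is a path $u$ that rises at $t$ only if $u(t-1)\geq p_t$, and stays at $t$ only if $u(t-1)\leq r_t$. For cars $i$ and $j$, we write
\begin{align*}
i\lhd_r j&\quad\text{if no $r$-path has both $u(i)\leq q_i+1$ and $u(j)\geq r_j+1$,}\\
i\ll j&\quad\text{if no $q$-path has both $u(i)\leq q_i+1$ and $u(j)\geq p_j+1$.}
\end{align*}
\end{definition}

By \eqref{cut}, the cuts of $z$ are $r$-paths whenever $p\leq_C\mu(z)\leq_Cr$. The cuts of $x$ therefore supply an $r$-path through every point $(t,a)$ with $0\leq a\leq t\leq n$. Two paths cannot change order without meeting, so pointwise maxima and minima of $r$-paths are $r$-paths.

Let $g_j$ be the least $r$-path with $g_j(j)\geq r_j+1$. Then $g_j(j)=r_j+1$, and $i\lhd_rj$ if and only if $g_j(i)>q_i+1$. In that case $g_j\geq g_i$. It follows that $\lhd_r$ is a strict partial order.

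For the upper bound, we divide this poset into layers by height, as in Mirsky's theorem~\cite{Mirsky}. Each layer determines a path, much like a Hammersley line, and these paths sweep the code from $q$ down to $p$.

\begin{prop}\label{prop:upper}
Let $M$ be the largest size of a $\lhd_r$-chain in $A_1=\{t:\ q_t<t-1\}$. Then $d(x,y)\leq M+1$.
\end{prop}

\begin{proof}
Let $A_j$ be the set of least elements of $j$-element chains in $A_1$, so that $A_1\supseteq\cdots\supseteq A_{M+1}=\emptyset$. Put $u_0(t)=t$ and $u_j=\max\{g_t:\ t\in A_j\}$, the empty maximum being the zero path. Then $u_0\geq u_1\geq\cdots\geq u_{M+1}=0$ are $r$-paths. We claim that for $j\in[M+1]$,
\begin{equation}\label{forced}
q_t<u_{j-1}(t-1)\quad\implies\quad u_j\text{ rises at }t.
\end{equation}
The hypothesis gives $t\in A_1$. It also forces $u_{j-1}$ to rise at $t$, so $u_{j-1}(t)>q_t+1$. If $j>1$, this means that $t\lhd_rt'$ for some $t'\in A_{j-1}$. In either case $t\in A_j$, whence $u_j(t)>r_t$. This is impossible if $u_j$ stays at $t$, which proves \eqref{forced}.

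Define $z_j\in\Sym_n$ by letting $\mu_t(z_j)$ be the element of $[p_t,q_t]$ nearest to $u_j(t-1)$. Then $z_0=y$, $z_{M+1}=x$, and $z_j\geq_Sz_{j-1}$. It remains to prove that $z_j\reach z_{j-1}$.

Suppose not, and abbreviate $u=u_{j-1}$, $v=u_j$, $q'=\mu(z_{j-1})$, $p'=\mu(z_j)$. Lemma~\ref{lem:pinch}, applied to $(z_j,z_{j-1})$, gives $i<t$ with $p'_t<P_i(t-1)=B_i(t-1)<q'_t$. Since $p'_t<q'_t$, we have $v(t-1)\leq p'_t$ and $q'_t\leq u(t-1)$. Thus
\begin{equation}\label{between}
v(t-1)<P_i(t-1)=B_i(t-1)<u(t-1).
\end{equation}

\textit{Case 1}: $q_i\geq u(i-1)$. Then $q'_i\geq u(i-1)$, so $B_i(i)\geq u(i)$. Suppose that $s>i$, that $B_i(s-1)=u(s-1)$, and that $u$ rises at $s$. Then $p_s\leq u(s-1)$, so $q'_s\leq u(s-1)$, and $B_i$ also rises by \eqref{PB}. Hence $B_i\geq u$ from time $i$ on, contradicting \eqref{between}.

\textit{Case 2}: $q_i<u(i-1)$. By \eqref{forced}, $v$ rises at $i$. So $p'_i\leq v(i-1)$ and $P_i(i)\leq v(i)$. Suppose that $s>i$, that $P_i(s-1)=v(s-1)$, and that $v$ stays at $s$. Then $v(s-1)\leq q_s$, so $p'_s\geq v(s-1)$, and $P_i$ also stays by \eqref{PB}. Hence $P_i\leq v$ from time $i$ on, again contradicting \eqref{between}.
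\end{proof}

\begin{example}
Let $x=321$ and $y=213$, so that $p=(0,0,0)$ and $q=(0,0,2)$. Take $r=q$. Then $A_1=\{2\}$, and $u_1$ has values $0,0,1,1$. Thus $\mu(z_1)=(0,0,1)$, and we obtain $321\reach312\reach213$.
\end{example}

\begin{prop}\label{prop:lower}
Suppose that $i_1\ll i_2\ll\cdots\ll i_M$. Let $T$ be a nonempty set of cars $t$, each later than all the $i_m$, such that $x(t)<x(i_1)$ and $y(t)>y(i_M)$. Then
\[
d(x,y)\geq M-\frac1{|T|}\sum_{m=1}^M(q_{i_m}-p_{i_m}).
\]
\end{prop}

\begin{proof}
Let $x=z_k\reach\cdots\reach z_0=y$, and let $z$ be one of the $z_j$. By the Crossing Lemma, $p\leq_C\mu(z)\leq_Cq$. So the cut $u$ of $z$ at $b_z(i)$ is a $q$-path with $u(i)\leq q_i+1$. If $z(i')\leq b_z(i)$, then also $u(i')\geq\mu_{i'}(z)+1\geq p_{i'}+1$. Therefore $i\ll i'$ implies $b_z(i)<z(i')$. In particular, $i_1,\dots,i_M$ appear from left to right in every $z_j$.

Fix $t\in T$, and let $N_j$ be the number of cars $i_m$ to the left of $t$ in $z_j$. Then $N_0=M$ and $N_k=0$. Whenever $N_j<m<N_{j-1}$, we have
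\[
z_j(t)<z_j(i_m)\leq b_{z_{j-1}}(i_m)<z_{j-1}(i_{m+1})<z_{j-1}(t),
\]
so $t$ crosses $i_m$ in step $j$. Thus $t$ makes at least $\sum_j(N_{j-1}-N_j-1)=M-k$ crossings of the cars $i_m$. By the Crossing Lemma, car $i_m$ is crossed at most $q_{i_m}-p_{i_m}$ times in all the steps together. Hence $|T|(M-k)\leq\sum_m(q_{i_m}-p_{i_m})$.
\end{proof}

\section{Pseudoreachability takes $n-1$ steps}\label{sec:worst}

Write $\des(z)=\#\{a\in[n-1]:\ z(a)>z(a+1)\}$ for the number of descents of $z$.

\begin{theorem}\label{thm:worst}
Let $n\geq2$. The distance $d(x,y)$ is finite if and only if $x\geq_Sy$, and in that case
\[
d(x,y)\leq\min\Big\{\max_t\big(\mu_t(y)-\mu_t(x)\big),\ \des(y^{-1})+1\Big\}\leq n-1.
\]
Moreover, $d(x,y)=n-1$ if and only if $x=w_0$ and $y=(n-1,\dots,2,1,n)$.
\end{theorem}

\begin{proof}
If $d(x,y)$ is finite, then $x\geq_Sy$ by the Crossing Lemma. Assume from now on that $x\geq_Sy$, and put $p=\mu(x)$ and $q=\mu(y)$. By Lemma~\ref{lem:pinch}, lowering any set of positive entries of a code by one is a single reachability step. Hence $d(x,y)\leq\max_t(q_t-p_t)\leq n-1$.

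Next, take $r=q$ in Prop.~\ref{prop:upper}. If $i\lhd_qj$, then the cut $u$ of $y$ at $b_y(i)$ has $u(i)=q_i+1$, so $u(j)\leq q_j$. This forces $b_y(i)<y(j)\leq b_y(j)$. Thus the cars in a chain have distinct deadlines. If $q_t<t-1$, then $b_y(t)<n$, and $b_y(t)$ is a descent of $y^{-1}$. Therefore $M\leq\des(y^{-1})$, which gives the other bound.

Suppose that $d(x,y)=n-1$. The first bound gives $p_n=0$ and $q_n=n-1$, so $y(n)=n$. The second gives $\des(y^{-1})\geq n-2$, so $y=(n-1,\dots,1,n)$. Then $q=(0,\dots,0,n-1)$, so $p=0$ and $x=w_0$.

Conversely, for this pair, a $q$-path that is positive at time $t-1$ must rise at time $t$, provided that $t<n$. Hence $n-1\ll n-2\ll\cdots\ll1$, and Prop.~\ref{prop:lower} with $T=\{n\}$ gives $d(x,y)\geq n-1$.
\end{proof}

\section{Chains of random segments}\label{sec:segments}

In this section we define the constant in the main result. The arguments adapt those of Hammersley and Kingman for random points \cite{Hammersley,Kingman}. A related model with prescribed gaps is solved in~\cite{BG}.

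A triple $\xi=(\theta,\tau,\omega)\in\Rr^2\times\Rr_{\geq0}$ represents the horizontal segment with midpoint $(\theta,\tau)$ and length $\omega$. For $\alpha>0$, define a strict partial order by
\[
\xi\prec_\alpha\xi'\quad\iff\quad\theta'-\theta>\alpha\Big(|\tau'-\tau|+\frac{\omega+\omega'}2\Big),
\]
and write $\prec$ for $\prec_1$. Let $H_\alpha(X)$ be the largest size of a $\prec_\alpha$-chain in $X$. Then $H_\alpha$ is monotone, and $H_\alpha(X\cup X')\leq H_\alpha(X)+H_\alpha(X')$. The map
\begin{equation}\label{scale}
(\theta,\tau,\omega)\mapsto(\alpha\rho)^{1/3}(\theta/\alpha,\tau,\omega)
\end{equation}
carries $\prec_\alpha$ to $\prec$, and a Poisson process of intensity $\rho$ to one of intensity $1$. It multiplies $\theta$ by $\alpha^{-2/3}\rho^{1/3}$.

Let $\Pi$ be a Poisson process of intensity $1$ on $\Rr^2\times\Rr_{\geq0}$. For $\xi,\xi'$ in the plane $\omega=0$, put
\[
L(\xi,\xi')=H_1\{\zeta\in\Pi:\ \xi\prec\zeta\prec\xi'\},\qquad L_W=L\big((0,0,0),(W,0,0)\big).
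\]
Concatenating chains shows that $L(\xi,\xi'')\geq L(\xi,\xi')+L(\xi',\xi'')$ whenever $\xi\prec\xi'\prec\xi''$. So we may define
\begin{equation}\label{kappa}
\kappa=\lim_{W\to\infty}\frac{\Ee L_W}W=\sup_{W>0}\frac{\Ee L_W}W.
\end{equation}

\begin{lemma}\label{lem:kappa}
We have $3^{-1/3}/\Gamma(4/3)\leq\kappa\leq2^{1/3}e/3$.
\end{lemma}

\begin{proof}
Call $\theta+\omega/2$ the right end of $\xi$. The set of $\xi'\succ\xi$ whose right end exceeds that of $\xi$ by at most $s$ has volume $\int_0^s2h(s-h)\,dh=s^3/3$. Counting the expected number of $M$-element chains gives
\[
\Pp(L_W\geq M)\leq\int_{\substack{s_1,\dots,s_M\geq0\\ s_1+\cdots+s_M\leq W}}\prod_{m=1}^Ms_m^2\,ds_m=\frac{2^MW^{3M}}{(3M)!}\leq\Big(\frac{2^{1/3}eW}{3M}\Big)^{3M},
\]
which implies the upper bound.

For the lower bound, start at the origin and repeatedly pass to the successor in $\Pi$ with the least right end. All successors of the chosen segment have larger right ends, so they lie in a region not yet examined. The increments of the right end are therefore independent, with tail $e^{-s^3/3}$ and mean $3^{1/3}\Gamma(4/3)$. The increments of $\tau$ are independent, identically distributed, integrable and symmetric. The lower bound now follows from the law of large numbers.
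\end{proof}

\begin{lemma}\label{lem:box}
Let $1/2\leq\alpha\leq1$, and let $\Pi_\rho$ be a Poisson process of intensity $\rho$ on the box $0\leq\theta\leq a$, $0\leq\tau\leq b$, $0\leq\omega\leq1$.
\begin{enumerate}
\item If $a=b=1$, then $\Ee H_\alpha(\Pi_\rho)\leq C\rho^{1/3}$ for all $\rho>0$, where $C$ is an absolute constant.
\item For fixed $a$ and $b$, we have $\limsup_{\rho\to\infty}\rho^{-1/3}\,\Ee H_\alpha(\Pi_\rho)\leq\kappa\alpha^{-2/3}a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the image of the box under \eqref{scale} lies in a translate of the region defining $L_W$, with $W=O(\rho^{1/3})$. By \eqref{kappa}, $\Ee L_W\leq\kappa W$.

For (2), by \eqref{scale} we may take $\alpha=1$ and work with $\Pi$ in the box dilated by $W=\rho^{1/3}$. Let $\xi\prec\xi'$ lie in the plane $\omega=0$. Reflection in $\tau$ and concatenation give
\[
2\,\Ee L(W\xi,W\xi')\leq\Ee L_{2W(\theta'-\theta)}\leq2\kappa W(\theta'-\theta).
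\]
Kingman's theorem~\cite{Kingman} says that a nonnegative stationary ergodic superadditive process whose mean grows at most linearly, divided by the time parameter, converges in mean to a constant. Hence $L(W\xi,W\xi')/W$ converges in mean to a constant that is at most $\kappa(\theta'-\theta)$.

Fix $\eps>0$. Once its first and last elements are deleted, any chain in the dilated box lies between $W(-\eps,i\eps,0)$ and $W(a+\eps,j\eps,0)$ for some integers $0\leq i,j\leq b/\eps$. There are finitely many pairs $(i,j)$, so the upper limit in (2) is at most $\kappa(a+2\eps)$. Let $\eps\to0$.
\end{proof}

\section{The distance of a typical pair}\label{sec:typical}

Now let $(x,y)$ be uniformly distributed on the pairs in $\Sym_n$ with $x\geq_Sy$, and put $p=\mu(x)$ and $q=\mu(y)$. The pairs $(p_t,q_t)$ are independent, and $(p_t,q_t)$ is uniform on the $t(t+1)/2$ solutions of $0\leq p_t\leq q_t\leq t-1$. In particular, $q_t$ and $q_t-p_t$ each take any given value with probability at most $2/t$. We assume throughout that $n$ is large. Set
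\[
\eta=\frac1{\ln n},\qquad m(t,a)=\min(a,t-a),\qquad\Theta(t,a)=\ln\frac a{t-a},
\]
and note that $1/m(t,a)\leq\partial\Theta/\partial a\leq2/m(t,a)$. We will apply Prop.~\ref{prop:upper} with
\[
r_t=\max\big(p_t,\ q_t-\lfloor\eta m_t\rfloor\big),\qquad\text{where }m_t=m(t,q_t+1).
\]
The next lemma says that in the coordinates $(\Theta,\ln t)$, both $q$-paths and $r$-paths have maximum speed $1+o(1)$ in each direction.

\begin{lemma}\label{lem:flow}
There is a constant $C$ such that the following holds with probability $1-O(1/n)$. Let $(t,a)$ and $(t',a')$ be any integer points with $t,t'\leq n$ for which $m=m(t,a)$ and $m'=m(t',a')$ are at least $\ln n$. Put
\[
G=\Theta(t',a')-\Theta(t,a),\qquad D=|\ln t'-\ln t|,\qquad E=C(1/m+1/m')\ln^2n.
\]
\begin{enumerate}
\item If $G>(1+C\eta)D+E$, then no $q$-path has $u(t)\leq a$ and $u(t')\geq a'$.
\item If $G\leq(1-C\eta)D-E$, then some $r$-path has $u(t)\leq a$ and $u(t')\geq a'$.
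\end{enumerate}
\end{lemma}

\begin{proof}
Consider three walks $X$ starting from $X(t)=a$. They rise at time $s+1$ exactly when
\[
\text{(i) }p_{s+1}\leq X(s),\qquad\text{(ii) }q_{s+1}<X(s),\qquad\text{(iii) }r_{s+1}<X(s),
\]
respectively. Walk (i) is the highest continuation of a $q$-path or an $r$-path. Walks (ii) and (iii) are the lowest continuations of a $q$-path and of an $r$-path.

Condition on the first $s$ cars, and write $X=X(s)$ and $Y=s-X$. Both are nondecreasing in $s$, so both are at least $m$. Walk (i) stays with probability $Y(Y+1)/((s+1)(s+2))$, and walk (ii) rises with probability $X(X+1)/((s+1)(s+2))$. Rules (ii) and (iii) disagree only if $r_{s+1}<X\leq q_{s+1}$. In that case $h=q_{s+1}+1-X$ satisfies $1\leq h\leq\eta m_{s+1}\leq\eta(\min(X,Y)+h)$. This has probability $O(\eta\min(X,Y)/s)$.

In all three cases, the probability $\pi$ of a rise satisfies $\pi=O(X/s)$ and $1-\pi=O(Y/s)$. A rise changes $\Theta(s,X(s))$ by $\ln(1+1/X)$, and a stay changes it by $-\ln(1+1/Y)$. So the increment has absolute value at most $1/m$, conditional second moment $O(1/(sm))$, and conditional mean
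\[
\frac\pi X-\frac{1-\pi}Y+O\Big(\frac1{sm}\Big)=\frac{\pm1+O(\eta)}s.
\]
The sign is $+$ for (i) and $-$ for (ii) and (iii). Indeed, for (ii),
\[
\frac\pi X-\frac{1-\pi}Y=\frac{(X+1)-(1+1/Y)(s+X+2)}{(s+1)(s+2)}=-\frac1s+O\Big(\frac1{sm}\Big);
\]
case (i) is symmetric, and case (iii) differs from (ii) by $O(\eta/s)$.

By Freedman's inequality~\cite{Freedman}, a martingale with increments bounded by $R$ and total conditional variance at most $V$ deviates by $h$ or more with probability at most $2\exp(-h^2/(2V+2Rh))$. Up to a time $t'\geq t$, we may take $R=2/m$ and $V=O(D/m)$. Since $\sqrt{D\ln n/m}\leq\eta D+\ln^2n/m$, we find that
\[
\Theta(t',X(t'))-\Theta(t,a)=\pm D+O(\eta D+\ln^2n/m)
\]
with probability $1-O(n^{-4})$. So with probability $1-O(1/n)$ this holds for all $t,a,t'$ and all three walks.

Recall that every point lies on an $r$-path. If $t\leq t'$, a path of either kind with $u(t)\leq a$ and $u(t')\geq a'$ exists if and only if walk (i) from $(t,a)$ has $X(t')\geq a'$. If $t'<t$, such a $q$-path (respectively, $r$-path) exists if and only if walk (ii) (respectively, (iii)) from $(t',a')$ has $X(t)\leq a$. Both assertions follow.
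\end{proof}

Call car $t$ \defterm{regular} if $m_t\geq n^{1/4}$ and $\ln^3n\leq q_t-p_t\leq\eta m_t$. For such a car, $r_t=p_t$. We attach a segment $\xi_t=(\theta_t,\tau_t,\omega_t)$ to each regular car, as follows. Add an independent uniform point of the unit cube to $(t,p_t,q_t)$, call the result $(\tilde t,\tilde p,\tilde q)$, and set
\[
\tau_t=\ln\tilde t,\qquad\theta_t-\omega_t/2=\Theta(\tilde t,\tilde p),\qquad\theta_t+\omega_t/2=\Theta(\tilde t,\tilde q).
\]
The length $\omega_t$ is within a constant factor of $(q_t-p_t)/m_t$, so
\begin{equation}\label{widths}
\omega_t=O(\eta)\qquad\text{and}\qquad\ln^2n/m_t=O(\eta\omega_t).
\end{equation}

Let $\Xi$ be the set of these segments, and let $f(\theta)=e^\theta/(1+e^\theta)^2$. The point $(\tilde t,\tilde p,\tilde q)$ has density $2/(t(t+1))$, and its Jacobian with respect to $(\theta,\tau,\omega)$ is $\tilde t^{\,3}f(\theta-\omega/2)f(\theta+\omega/2)$. Since $|(\ln f)'|\leq1$, the mean measure of $\Xi$ has density
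\begin{equation}\label{density}
(2+o(1))\,e^\tau f(\theta)^2
\end{equation}
uniformly on its support. The substitution $s=e^\theta/(1+e^\theta)$ gives
\[
I:=\int_\Rr f(\theta)^{2/3}\,d\theta=\int_0^1\big(s(1-s)\big)^{-1/3}\,ds=\frac{\Gamma(2/3)^2}{\Gamma(4/3)}.
\]

\begin{lemma}\label{lem:compare}
Fix $0<\eps<1/2$. For large $n$, on the event of Lemma~\ref{lem:flow}, all regular cars $i,j$ satisfy
\[
\xi_i\prec_{1+\eps}\xi_j\implies i\ll j\qquad\text{and}\qquad i\lhd_rj\implies\xi_i\prec_{1-\eps}\xi_j.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:flow} to the points $(i,q_i+1)$ and $(j,p_j+1)$, recalling that $r_j=p_j$. The random perturbation for car $t$ changes $\Theta$ and $\ln t$ by $O(1/m_t)$. So with $\bar\omega=(\omega_i+\omega_j)/2$, equation \eqref{widths} gives
\[
G=\theta_j-\theta_i-\bar\omega+O(\eta\bar\omega),\qquad D=|\tau_j-\tau_i|+O(\eta\bar\omega),\qquad E=O(\eta\bar\omega).
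\]
Since $\eta\to0$, the two implications follow from parts (1) and (2) of that lemma.
\end{proof}

\begin{theorem}\label{thm:typical}
Let $\kappa$ be given by \eqref{kappa}, and let
\[
c=2^{1/3}\,\frac{\Gamma(2/3)^2}{\Gamma(4/3)}\,\kappa.
\]
Then $2<c<3$. If $(x,y)$ is uniformly random among the pairs in $\Sym_n$ with $x\geq_Sy$, then
\[
\lim_{n\to\infty}\Ee\left|\frac{d(x,y)}{n^{1/3}}-c\right|=0.
\]
\end{theorem}

\begin{proof}
We have $2^{1/3}I=2.587\ldots$, so Lemma~\ref{lem:kappa} gives $2.008<c<2.954$. Put $Z_n=d(x,y)/n^{1/3}$. Since $|Z_n-c|=(Z_n-c)+2\max(c-Z_n,0)$ and $Z_n\geq0$, it suffices to prove that
\begin{subequations}
\begin{gather}
\limsup_{n\to\infty}\Ee Z_n\leq c,\label{goal-up}\\
\Pp(Z_n<c')\to0\quad\text{for every }c'<c.\label{goal-down}
\end{gather}
\end{subequations}
Fix $0<\eps<1/2$ and a positive integer $K$.
\medskip

\textit{Proof of \eqref{goal-up}.} By Theorem~\ref{thm:worst}, the failure of the event in Lemma~\ref{lem:flow} contributes $O(1)$ to $\Ee\,d(x,y)$. On that event, we bound the size of a $\lhd_r$-chain by dividing the cars into three classes.

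The first class consists of the cars with $m_t<n^{1/4}$ or $q_t-p_t<\ln^3n$. Car $t$ belongs to it with probability $O(n^{1/4}/t)$, so its expected size is $O(n^{1/4}\ln n)$.

The second class consists of the other irregular cars. They have $q_t-r_t=\lfloor\eta m_t\rfloor$, and hence $\Theta(t,q_t+1)-\Theta(t,r_t+1)\geq\eta/2$. If $i\lhd_rj$ are two of them, then Lemma~\ref{lem:flow}(2) gives $\Theta(j,r_j+1)-\Theta(i,q_i+1)>-E\geq-\eta/4$. So $\Theta(t,q_t+1)$ increases by at least $\eta/4$ at each step of a chain. Its absolute value is at most $\ln n$, so a chain contains $O(\ln^2n)$ cars of this class.

The third class consists of the regular cars, to which Lemma~\ref{lem:compare} applies. Prop.~\ref{prop:upper} now gives
\[
\Ee\,d(x,y)\leq\Ee H_{1-\eps}(\Xi)+o(n^{1/3}).
\]

A point that is present with probability $\pi$, and then has law $\nu$, can be coupled to lie in a Poisson process with mean measure $-\ln(1-\pi)\,\nu$. The cars are independent, and each is regular with probability $O(\eta)$. By \eqref{density}, we may therefore assume that $\Xi$ is contained in a Poisson process of intensity $(2+\eps)e^\tau f(\theta)^2$ on the region $\tau\leq\ln(n+1)$, $0\leq\omega\leq1$.

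Divide the rectangle $|\theta|\leq K$, $0\leq\ln(n+1)-\tau\leq K$ into strips of $\theta$-width $1/K$, and divide the rest of the half-plane $\tau\leq\ln(n+1)$ into unit squares. Over each piece, replace the intensity by its maximum. Apply Lemma~\ref{lem:box}(2) to the strips and Lemma~\ref{lem:box}(1) to the squares. Since $f(\theta)\leq e^{-|\theta|}$, the squares contribute $O(e^{-K/3}n^{1/3})$ in total. Thus
\[
\limsup_{n\to\infty}\Ee Z_n\leq\kappa(1-\eps)^{-2/3}(2+\eps)^{1/3}e^{1/K}I+O(e^{-K/3}).
\]
Letting $K\to\infty$ and $\eps\to0$ proves \eqref{goal-up}.
\medskip

\textit{Proof of \eqref{goal-down}.} Fix also $W>0$. Implied constants may now depend on $\eps$, $K$ and $W$. Put $\alpha=1+\eps$ and $\tau_*=\ln((1-\eps)n)$, and define
\[
\vartheta_0=-K,\qquad\rho_j=2(1-\eps)nf(\vartheta_j)^2,\qquad\vartheta_{j+1}=\vartheta_j+W\alpha^{2/3}\rho_j^{-1/3}.
\]
Let $J$ be the last index with $\vartheta_J\leq K$. Comparison with a Riemann sum shows that
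\begin{equation}\label{J}
J\sim W^{-1}\alpha^{-2/3}\big(2(1-\eps)n\big)^{1/3}\int_{-K}^Kf(\theta)^{2/3}\,d\theta.
\end{equation}
For $0\leq j<J$, let $U_j=\{\xi:\ (\vartheta_j,\tau_*,0)\prec_\alpha\xi\prec_\alpha(\vartheta_{j+1},\tau_*,0)\}$, and let $U$ be the union of these sets. Let $\Pi'$ be a Poisson process on $U$ with intensity $\rho_j$ on $U_j$. By \eqref{scale}, the variables $H_\alpha(\Pi'\cap U_j)$ are independent copies of $L_W$. Chains in the sets $U_j$ can be concatenated, so $H_\alpha(\Pi')\geq(1-o(1))J\,\Ee L_W$ with probability tending to $1$.

We claim that $\Xi\cap U$ and $\Pi'$ can be coupled so that their symmetric difference has expected size $o(n^{1/3})$. On $U$, both $|\tau-\tau_*|$ and $\omega$ are $O(n^{-1/3})$. So only $O(n^{2/3})$ cars can contribute to $\Xi\cap U$, each with probability $\pi_t=O(n^{-1/3})$. Replacing each contribution by a Poisson process with the same mean measure changes $O(\sum\pi_t^2)=O(1)$ points in expectation. By \eqref{density}, the resulting intensity on $U_j$ is $(1+o(1))\rho_j$, except that it may vanish where $\omega=O(\ln^3n/n)$. That part is an $o(1)$ fraction of $U_j$. Since $\Ee|\Pi'|=O(n^{1/3})$, the claim follows.

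By Lemma~\ref{lem:compare}, with probability tending to $1$ there are therefore regular cars $i_1\ll\cdots\ll i_M$ with segments in $U$ and $M\geq(1-o(1))J\,\Ee L_W$. Each of these cars $i$ satisfies
\[
i<(1-\eps/2)n,\qquad q_i-p_i=O(n^{2/3}),\qquad p_i\geq\gamma n,\qquad i-q_i\geq\gamma n,
\]
for a constant $\gamma>0$ depending only on $K$. Let
\[
T=\{t>(1-\eps/2)n:\ p_t\leq\gamma n\text{ and }t-q_t\leq\gamma n\}.
\]
Each $t>(1-\eps/2)n$ belongs to $T$ independently, with probability bounded away from zero. So $|T|$ is at least a positive constant times $n$, with probability tending to $1$.

For any cars $t>i$, the inequality $x(t)>x(i)$ implies $p_t>p_i$, and $y(t)<y(i)$ implies $t-q_t>i-q_i$. Hence $T$ satisfies the hypotheses of Prop.~\ref{prop:lower}, and
\[
d(x,y)\geq M\big(1-O(n^{-1/3})\big)\geq(1-o(1))J\,\Ee L_W.
\]
By \eqref{kappa} and \eqref{J}, the limit of $J\,\Ee L_W/n^{1/3}$ tends to $c$ as $\eps\to0$ and $K,W\to\infty$. This proves \eqref{goal-down}.
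\end{proof}

\section{Two-step reachability is NP-complete}\label{sec:hard}

The condition $d(x,y)\leq1$ is easy to test by \eqref{RC}, and the condition $d(x,y)\leq n-1$ is easy to test by Theorem~\ref{thm:worst}. Between these extremes the problem becomes hard.

\begin{theorem}\label{thm:hard}
Given $x,y\in\Sym_n$, it is NP-complete to decide whether $d(x,y)\leq2$.
\end{theorem}

\begin{proof}
Reachability is reflexive, so the question is whether $x\reach z\reach y$ for some $z$. This is in NP by \eqref{RC}. We reduce from the NP-complete vertex cover problem~\cite{Karp}: given a graph with vertex set $[V]$ and edges $e_1,\dots,e_m$, and given $k\in[V]$, is there a set of at most $k$ vertices meeting every edge? We may assume that $m\geq2$.

For a vertex $v$ and $j\in[m]$, let $N_v(j)=m-j+|\{v\}\cap e_j|$. This is nonnegative and weakly decreasing in $j$. Put $h_v=N_v(1)\geq1$. The \defterm{real} cars are the following, listed from earliest to latest.
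\begin{enumerate}
\item The \defterm{demand cars}: $k$ of type $j$ for each $j\in[m-1]$, and one of type $m$.
\item For $v=1,\dots,V$ in turn, the cars of $v$: first a car $D_v$, then $h_v$ \defterm{tokens}, then a car $E_v$, then a car $F_v$. The tokens have types in $[m]$, chosen so that exactly $N_v(j)$ of them have type at least $j$.
\item Finally, $k$ \defterm{coins}.
\end{enumerate}
Let $N$ be the number of real cars. From left to right, the street consists of:
\begin{itemize}
\item $k$ initial spots;
\item for $v=1,\dots,V$, a \defterm{block} of $h_v+3$ spots, followed by a gap of $N$ spots;
\item depot $0$, with $k+V$ spots;
\item for $j=1,\dots,m$, a pair of adjacent spots for each demand car of type $j$, followed by depot $j$, which has one spot for each token of type $j$.
\end{itemize}
The demand cars are numbered so that those whose pairs lie farther right are earlier. Let $n$ be the total number of spots. The other $n-N$ cars are \defterm{fillers}, and are earlier than all real cars. In each arrangement that we construct, the fillers occupy the unspecified spots in increasing order, so that each has deadline $n$.

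In $x$, the coins occupy the initial spots, and each demand car occupies the second spot of its pair. Block $v$ reads
\[
F_v,\ D_v,\ (\text{the tokens of $v$ in increasing order}),\ E_v.
\]
In $y$, each demand car, each $D_v$ and each $E_v$ stands one spot to the left of its position in $x$. The coins and the cars $F_v$ occupy depot $0$, and the tokens of type $j$ occupy depot $j$. The construction takes polynomial time. We claim that a vertex cover of size at most $k$ exists if and only if $d(x,y)\leq2$.
\medskip

($\implies$) Let $S$ be a vertex cover of size exactly $k$. The vertices in $S$ have $k(m-j)+|S\cap e_j|$ tokens of type at least $j$, and there are $k(m-j)+1$ demand cars of type at least $j$. Working downward from type $m$, we can therefore assign distinct tokens of $S$ to the demand cars, so that each receives a token of at least its own type.

Define $z$ as follows. Each pair holds its demand car followed by the assigned token. The other tokens of $S$ stand where they do in $y$. Block $v$ reads
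\begin{align*}
&D_v,\ \text{a coin},\ (h_v-1\text{ fillers}),\ E_v,\ F_v&&\text{if }v\in S,\\
&D_v,\ (\text{the tokens of $v$ in increasing order}),\ E_v,\ F_v&&\text{if }v\notin S.
\end{align*}
Every real car $t$ has $z(t)\leq y(t)$, so $z\reach y$. Also, for every real car $t$, either $x(t)\leq z(t)$, or else $x(t)=z(t)+1$ and that spot holds a later car in $z$. Hence $x\reach z$.
\medskip

($\impliedby$) Suppose that $x\reach z\reach y$. Let $t$ be a demand car, a car $D_v$ or a car $E_v$. Spot $x(t)$ holds a filler in $y$, so $z(t)\leq b_y(t)<x(t)\leq b_z(t)$. Therefore
\begin{equation}\label{demand}
\text{spot $x(t)$ is occupied in $z$ by a car later than $t$.}
\end{equation}

A \defterm{cluster} is a maximal interval of spots occupied in $z$ by real cars. Because of the gaps, a cluster meets at most one block. Let $S$ be the set of $v$ such that some cluster meeting block $v$ contains a coin. Then $|S|\leq k$.

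We show that if $v\notin S$, then all tokens of $v$ lie in block $v$ in $z$. For any car $t$ in a cluster, $x(t)\leq b_z(t)$ is at most the right end of the cluster. So a cluster meeting block $v$ contains no car of a vertex $v'>v$. Its cars later than $D_v$ must then be among the following $h_v+2$: the tokens of $v$, $E_v$ and $F_v$.

By \eqref{demand} for $E_v$, the last spot of the block holds $F_v$. By \eqref{demand} for $D_v$, the second spot $s$ of the block holds a car $t$ later than $D_v$. The cars in the spots $[s,b_z(t)]$ lie in one cluster and are all later than $D_v$. By \eqref{nest}, their positions in $x$ are at most $b_z(t)$, so by pigeonhole one of these positions is at most $s$. Of the $h_v+2$ candidates, only $F_v$ has such a position. Hence $[s,b_z(t)]$ extends to the last spot of the block. The last $h_v+2$ spots of the block are thus occupied by the $h_v+2$ candidates, which include all the tokens of $v$.

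Finally, fix $j\in[m]$, and consider the second spot of the pair of a demand car of type at least $j$. By \eqref{demand}, it is occupied in $z$ by a car $t$ later than that demand car. This spot holds a filler in $y$, and $z(t)\leq b_y(t)$, so $y(t)$ lies to its right. The demand cars there are too early, so $t$ is a token of type at least $j$. As shown above, it belongs to a vertex of $S$. Counting these tokens gives
\[
k(m-j)+1\leq\sum_{v\in S}N_v(j)=|S|(m-j)+|S\cap e_j|.
\]
Since $|S|\leq k$, the set $S$ meets $e_j$. Thus $S$ is a vertex cover.
\end{proof}

\end{document}
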